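# Multi-Layer Peeling for Feedback Arc Set and Rank Aggregation with Metric Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Feedback Arc Set problem we order $n$ items so as to minimize the weight of the violated pairwise preferences. Kenyon-Mathieu and Schudy gave an approximation scheme for instances in which all pairs carry roughly the same total weight $w(u,v)+w(v,u)$. We show that it suffices for these totals to form a metric, with no assumption on their range or on how they split between the two directions. In particular, we improve the ratio for rank aggregation under the similarity-weighted Kendall distance of Kumar and Vassilvitskii from $2$ to $1+\epsilon$.

Part of our analysis resembles the multi-layer peeling of Azar and Vainstein. Around every position of a ranking we peel the metric into $O(\log n)$ layers, each represented by a constant number of samples. Unlike for tournaments, the degree of the running time has to grow as $\epsilon$ shrinks: under Gap-ETH, no scheme for Metric Feedback Arc Set runs in time $f(\epsilon)n^{o(1/\epsilon)}$.

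## 1 Introduction

Turning inconsistent pairwise preferences into a single ranking is a basic task in voting, search and learning. Its standard formulation is the Feedback Arc Set (FAS) problem. General instances are hard to approximate, but tournaments, where every pair is equally important, admit a polynomial-time approximation scheme (PTAS) [14].

Often pairs are not equally important. Swapping two nearly identical search results is harmless, while swapping two very different ones is not. It is then natural to measure the importance of a pair by a metric. For Max Cut [11], Min Bisection [10], and Max Linear Arrangement and Hierarchical Clustering [3], a metric assumption is enough for an approximation scheme. We settle the corresponding question for FAS.

**Definition 1.1.** We are given a set $V$ of $n$ vertices and rational weights $w(u,v)\ge0$, with $w(v,v)=0$. An order of $V$ pays $w(v,u)$ whenever it puts $u$ before $v$, and we seek an order of minimum cost. Let $d(u,v)=w(u,v)+w(v,u)$. In the **$\kappa$-Metric FAS problem**, for a constant $\kappa\ge1$, we are promised that
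$$d(u,v)\le\kappa\,(d(u,z)+d(z,v))\qquad\text{for all }u,v,z\in V.$$
Distinct vertices may be at distance $0$. **Metric FAS** is the case $\kappa=1$.

Our second objective is due to Kumar and Vassilvitskii [15]. We consider their distance without position weights.

**Definition 1.2.** We are given rankings of $V$, a metric $D$ on $V$, and positive integer item weights $n_v$ written in unary. The distance between two rankings is the sum of $n_un_vD(u,v)$ over the pairs on which they disagree. In the **Similarity-Weighted Rank Aggregation problem** we seek a ranking of minimum average distance to the input rankings.

For the second objective, the best input ranking is a $2$-approximation, and we know of no better published ratio for general $D$. For the first, we know of no published ratio better than the $O(\log n\log\log n)$ that holds for arbitrary weights [9].

**Our Results.**

- We give a randomized PTAS for $\kappa$-Metric FAS, for every fixed $\kappa$ (Theorems 4.6 and 4.8).
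- We deduce a randomized PTAS for Similarity-Weighted Rank Aggregation (Corollary 5.1).
- We show that, under Gap-ETH, Metric FAS has no scheme with running time $f(\epsilon)n^{o(1/\epsilon)}$. If vertices may carry multiplicities written in binary, the problem is APX-hard (Theorem 6.2).

The exponent of our running time is $2^{O((\kappa/\epsilon)\log(\kappa/\epsilon))}$, so a gap to the lower bound remains.

**Our Techniques.** Azar and Vainstein [3] repeatedly strip the outer points of a metric from its core, until what remains is dense or negligible. For their objectives, an error proportional to the total weight of the metric is affordable. In FAS the optimum may be an arbitrarily small fraction of that weight. The peeling in our analysis resembles theirs but is local, around each position of a current order, and we sample the layers instead of embedding them.

Given an order of cost $C$, we first compute for each vertex a *window* of positions. Some near-optimal solution keeps every vertex in its window, and the pairs with intersecting windows have total weight $O_\epsilon(C)$. We then shrink each window to a list of constantly many positions. Each vertex chooses from its list by consulting a small sample of the vertices around it, whose positions we guess.

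Altogether there are far too many samples to guess at once, and this is where peeling enters. We arrange the vertices on one side of a position by how far along the order they lie. We peel from the far end until the size or the weight of the remaining core halves, and repeat. After $O(\log n)$ layers nothing is left. A constant number of samples per layer serves *all* vertices whose windows contain the position. A left-to-right dynamic program thus has to remember only $O_\epsilon(\log n)$ guessed bits.

The lower bound shows that these layers are a real feature of the problem. They can interact in an arbitrary pattern, and so they can encode a hard instance of logarithmic size.

**Related Work.** FAS is a special case of no known tractable class in general: constant-factor approximation of the equivalent directed feedback vertex set problem was recently shown to be NP-hard [19]. Kemeny aggregation is NP-hard already for three rankings [21]. Ailon, Charikar and Newman [2] gave constant ratios when $d\equiv1$, and also when $w$ itself satisfies the directed triangle inequality. Carmel, Das and Nguyen [5] recently studied aggregation under several weighted distances.

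Closest to our work is the scheme of Kenyon-Mathieu and Schudy [14] for $b\le d(u,v)\le1$ with constant $b>0$. These instances are $\kappa$-metric for $\kappa=1/b$. Mathieu and Mauras [18] extended that scheme to top-lists by grouping candidates of similar score.

Our condition also covers other studied cases. The directed triangle inequality implies it. So it includes the aggregation of rankings with ties, for which Ailon [1] gave a $3/2$-approximation and [18] asks for a scheme. It also includes bipartite tournaments, for which van Zuylen [22] gave a $4$-approximation. Our subject is the general metric case, and we do not claim that our running time, or our lower bound, is the right one for these special cases.

Several of our tools come from earlier work:

- Karpinski and Schudy [13] run a dynamic program over windows around an approximate order of a tournament.
- Deciding vertices group by group from a guessed sample is due to Goldreich, Goldwasser and Ron [12], and weight-biased sampling in metrics appears in [10, 11].
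- Our notion of importance is a sensitivity in the sense of [16], and its logarithmic bound resembles the one for online row sampling [6].
- Lemma 4.1 is a metric form of the Diaconis–Graham inequality [7]. A different metric form appears in [15].
- Proposition 4.3 uses Baker's shifting argument [4].

## 2 Multi-Layer Peeling Framework

We begin with the structural fact behind the algorithm.

**Definition 2.1.** Let $e_1,\dots,e_N$ be a sequence of vertices, possibly with repetitions, and let $\theta>0$. A prefix $e_1,\dots,e_i$ is called a **core**. Its **weight** is $W_i=\sum_{h<h'\le i}d(e_h,e_{h'})$, with $W_0=0$. The **importance** of index $i$ is
$$\mathrm{imp}_i=\max_{v\in V}\frac{d(v,e_i)}{\theta+\sum_{h\le i}d(v,e_h)}.$$

From a core of size $a$ we peel off the **layer** of all indices $i\le a$ with $i>a/2$ and $\theta+W_i>(\theta+W_a)/2$. We then recurse on the core that remains. Every layer turns out to have constant total importance, which gives the following lemma. Its proof is in Appendix A.

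**Lemma 2.2.** $\sum_{i=1}^N\mathrm{imp}_i\le4\kappa^2\big(1+\log_2N+\log_2(1+W_N/\theta)\big)$.

Our algorithm repeats a single improvement step, whose three parts are defined in Section 4.1. Throughout, $0<\epsilon\le1$.

> **Algorithm 1: General Algorithm ($ALG$)**
>
> Scale the weights to integers, and let $W$ be their sum. If the arcs of positive weight form an acyclic graph, return a topological order. Otherwise, start from any order $\pi$ and repeat the following $\lceil\log_2(2W/\epsilon)\rceil$ times.
>
> 1. Compute a window for each vertex.
> 2. Shrink each window to a list.
> 3. Choose a position from each list using $ALG_{list}$, and let $\pi$ be the order sorted by these positions.
>
> Return $\pi$.

**Observation 2.3.** If each iteration turns $\pi$ into an order of expected cost at most $OPT+\frac\epsilon4\mathrm{cost}(\pi)$, then $ALG$ has expected cost at most $(1+\epsilon)OPT$.

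*Proof.* In the cyclic case $OPT\ge1$. After $i$ iterations the expected cost is at most $OPT/(1-\epsilon/4)+(\epsilon/4)^iW$. At the end this is at most $(1+\epsilon/3)OPT+\epsilon/2$. ∎

## 3 Notations and Preliminaries

Fix one iteration and let $C=\mathrm{cost}(\pi)>0$. We rename the vertices so that $\pi$ is $1,2,\dots,n$. An integer in $[n]$ thus denotes both a position and the vertex that $\pi$ puts there.

We write $[p,p']$ for the set of integers between $p$ and $p'$ inclusive, whichever of the two is larger. We also use the following notation:

- $\mu_v(S)=\sum_{p\in S}d(v,p)$ for a set $S$ of positions.
- $b_v$ is the amount $\pi$ pays on pairs containing $v$, so $\sum_vb_v=2C$.
- $\sigma:V\to[n]$ is a fixed optimal order, and $I_v=[v,\sigma(v)]$.

**Definition 3.1.** A **placement** is any map $x:V\to[n]$. Its cost is $\sum_{\{u,v\}}\phi_{uv}(x_u,x_v)$, where $\phi_{uv}(p,p')$ equals $w(v,u)$ if $p<p'$, equals $w(u,v)$ if $p>p'$, and equals $d(u,v)$ if $p=p'$.

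Note that $0\le\phi_{uv}\le d(u,v)$. Sorting by a placement gives an order of no larger cost, however ties are broken.

**Observation 3.2.** Replace each vertex $v$ by $n_v$ copies. Put weight $w(u,v)/(n_un_v)$ from each copy of $u$ to each copy of $v\ne u$, and weight $0$ between copies of one vertex. The optimum does not change, and any order of the copies yields an order of $V$ with the same expected cost.

*Proof.* In one direction, keep the copies of each vertex consecutive. In the other, retain one uniformly random copy of each vertex. ∎

We use the following integer constants, which depend only on $\epsilon$ and $\kappa$:
$$k=\lceil228\kappa/\epsilon\rceil,\quad\Lambda=k(3k)^k,\quad s=720\Lambda^3,\quad q=2s+1,\quad r=20\Lambda^2,\quad t=(42q^2\Lambda^2)^2.$$

## 4 The Feedback Arc Set Objective

We first define the three parts of an iteration. We then bound the loss of each part, and finally the running time.

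### 4.1 Defining the Algorithms

#### 4.1.1 Defining the Windows

A vertex receives a budget for moving if it is costly in $\pi$, or if other vertices may pass it. Set $\beta^0_v=0$, and for $j=0,\dots,k$ define
$$N^j_v=\{p\in[n]:\mu_v([v,p])\le\beta^j_v\},\qquad h^j_v=b_v+\sum_{u:\,v\in N^j_u}d(u,v),\qquad\beta^{j+1}_v=k\,h^j_v.$$
Each $N_v^j$ is an interval that contains $v$, and $\mu_v(N^j_v)\le2\beta^j_v$. By induction, $\beta^j_v$, $N^j_v$ and $h^j_v$ are nondecreasing in $j$.

These intervals may overlap too much. For example, if $\pi$ consists of two long runs of diameter zero, then every vertex reaches their common boundary for free. We therefore ration the endpoints.

> **Algorithm 2: Windows**
>
> Process the vertices in nonincreasing order of $h^k_v$.
>
> - Vertex $v$ picks as $v^+$ the largest $p>v$ in $N^k_v$ that has so far been picked as a right end fewer than $\Lambda$ times. If there is none, $v^+=v$.
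> - It picks $v^-\le v$ symmetrically, with separate counters for left ends.
>
> The window of $v$ is $J_v=[v^-,v^+]$.

Let $J_{uv}=J_u\cap J_v$. Let $Z_u$ be the sum of $d(u,v)$ over all $v$ with $J_{uv}\neq\emptyset$, and let $Z=\frac12\sum_uZ_u$.

#### 4.1.2 Defining the Lists

For $J_{uv}\ne\emptyset$, let $\nu_{uv}$ be the uniform probability measure on $J_{uv}$ plus a unit mass at each of its two ends. Let $\nu_u=\sum_vd(u,v)\nu_{uv}$, whose total mass is $3Z_u$.

For $i=1,\dots,s$, mark the first position of $J_u$ at which the running sum of $\nu_u$ reaches $3iZ_u/s$. The marked positions and the maximal unmarked runs partition $J_u$ into at most $q$ **cells**. Every cell with more than one position has mass at most $3Z_u/s$.

The **list** $L_u$ consists of the first position of each cell. A **list placement** is one with $x_u\in L_u$ for all $u$.

#### 4.1.3 Defining $ALG_{list}$

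An **option** is a pair $e=(u,p)$ with $p\in L_u$. We call $p$ its position and write $d(v,e)=d(v,u)$. Let $E$ be the set of all options, and $E_v$ the set of options whose position is in $J_v$. Define
$$\theta=\frac Cn,\qquad m_v=\theta+\sum_{e\in E_v}d(v,e),\qquad\alpha_v(e)=\min\Big\{1,\frac{t\,d(v,e)}{m_v}\Big\}.$$

> **Algorithm 3: $ALG_{list}$**
>
> 1. Independently, draw a uniform group $g(v)\in[r]$ for each vertex, and a uniform $\xi_{j,e}\in[0,1]$ for each $(j,e)\in[r]\times E$.
> 2. Let $T_v=\{e\in E_v:\xi_{g(v),e}<\alpha_v(e)\}$.
> 3. A *guess* is a vector $y\in\{0,1\}^{[r]\times E}$. For a guess $y$, let $x_v(y)$ be the first $a\in L_v$ minimizing
> $$\hat f_v(a)=\sum_{e=(u,p)\in T_v}\frac{y_{g(v),e}\;\phi_{uv}(p,a)}{\alpha_v(e)}.$$
> 4. Return the cheapest placement $x(y)$ over all guesses.

Vertices of one group share their thresholds $\xi$. This is what allows Step 4 to be done efficiently (Section 4.3). The bits of each threshold are drawn only as comparisons require them.

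### 4.2 Analyzing the Approximation Ratio of $ALG$

#### 4.2.1 Structural Lemmas

The first lemma says that the optimal order moves vertices past little weight. The second says that the windows are small. Both are proved in Appendix B.

**Lemma 4.1.** $\sum_v\mu_v(I_v)\le12\kappa C$.

**Lemma 4.2.** Both $\sum_vh^k_v$ and $\sum_v\mu_v(J_v)$ are at most $2\Lambda C/k$. Moreover, $Z\le10\kappa\Lambda^2C/k$.

#### 4.2.2 Analyzing the Loss of the Windows

**Proposition 4.3.** There is a placement $x$ of cost at most $OPT+30\kappa C/k$ such that $x_v\in J_v$ for all $v$, and at most two vertices share any position.

*Proof.* For a set $U\subseteq V$, place $v$ at $\sigma(v)$ if $v\in U$, and at $v$ otherwise. At most two vertices share a position.

Pairs inside $U$ cost what they cost in $\sigma$, and pairs outside $U$ cost what they cost in $\pi$. A pair with $u\in U$ and $v\notin U$ costs what it costs in $\pi$, unless $v\in I_u$. Hence the placement costs at most
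$$OPT+\sum_{v\notin U}\mathrm{loss}_v,\qquad\text{where }\ \mathrm{loss}_v=b_v+\sum_{u\in U:\,v\in I_u}d(u,v).$$

We now choose $U$. Let $a_v=b_v+\sum_{u:\,v\in I_u}d(u,v)$. By Lemma 4.1, $\sum_va_v\le14\kappa C$. The sets $U_j=\{v:\sigma(v)\in N^j_v\}$ are nested, so some $j\in\{0,\dots,k-1\}$ satisfies
$$\sum_{v\in U_{j+1}\setminus U_j}a_v\le14\kappa C/k.$$
Take $U=\{v\in U_j:\sigma(v)\in J_v\}$. Every vertex is then placed in its window. Since $I_u\subseteq N^j_u$ for $u\in U$, we have $\mathrm{loss}_v\le\min\{a_v,h^j_v\}$. There are three kinds of vertices outside $U$.

1. *Vertices of $U_{j+1}\setminus U_j$.* They lose at most $14\kappa C/k$ in total, by the choice of $j$.

2. *Vertices outside $U_{j+1}$.* For these, $\mu_v(I_v)>\beta_v^{j+1}=kh^j_v$. By Lemma 4.1 they lose at most $12\kappa C/k$ in total.

3. *Vertices of $U_j\setminus U$.* Here $\sigma(v)\in N^k_v\setminus J_v$. Say $\sigma(v)>v^+$, the other side being symmetric. When $v$ was processed, $\Lambda$ vertices $u$ had already picked $u^+=\sigma(v)$. Each of them has $h^k_u\ge h^k_v\ge\mathrm{loss}_v$, and we charge $\mathrm{loss}_v/\Lambda$ to each. As $\sigma$ is injective, a vertex is charged at most once for each of its two ends. The total is at most $\frac2\Lambda\sum_uh^k_u\le4C/k$, by Lemma 4.2.

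The three bounds sum to at most $30\kappa C/k$. ∎

#### 4.2.3 Analyzing the Loss of the Lists

**Proposition 4.4.** Some list placement costs at most $OPT+55\kappa C/k$.

*Proof.* Take $x$ from Proposition 4.3. Move each $u$ to the first position of the cell $Q_u$ that contains $x_u$. The cost of a pair can rise only if $x_u\ne x_v$ and $Q_u\cap Q_v\ne\emptyset$, and it rises by at most $d(u,v)$. We bound the total weight of such pairs.

Call a pair *exposed at $u$* if $|Q_u|\ge2$ and $\nu_{uv}(Q_u)\ge1/(12\Lambda)$. The pairs exposed at $u$ weigh at most $12\Lambda\cdot3Z_u/s$. By Lemma 4.2, all exposed pairs together weigh at most $72\Lambda Z/s\le\kappa C/k$.

Now consider a pair whose cost can rise and which is exposed at neither vertex. Both of its cells meet $J_{uv}$. Each of the two cells is either a single position, or contains no end of $J_{uv}$. Hence both lie inside $J_{uv}$, and each has length (last position minus first) at most $|J_{uv}|/(12\Lambda)$. Writing $\tau=|x_u-x_v|\ge1$, we obtain $|J_{uv}|\ge6\Lambda\tau$.

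It follows that $J_{uv}$ has at least $2\Lambda\tau$ positions on one side of $[x_u,x_v]$. The *witnesses* of the pair are the $\Lambda\tau$ positions on that side whose offset from $[x_u,x_v]$ is in $(\Lambda\tau,2\Lambda\tau]$. A witness has offset in $(\Lambda\tau,3\Lambda\tau]$ from each of $x_u$ and $x_v$. Averaging the triangle inequality over the witnesses gives
$$d(u,v)\le\frac{\kappa}{\Lambda\tau}\sum_{p\text{ witness}}\big(d(u,p)+d(v,p)\big).$$

Fix $u$ and $p\in J_u$, and let $\ell=|p-x_u|$. Position $p$ is a witness for a pair containing $u$ only if $\ell/(3\Lambda)\le\tau<\ell/\Lambda$. There are at most $\ell/\Lambda$ such values of $\tau$, and each gives at most four partners $v$. Each partner contributes a coefficient of at most $3\kappa/\ell$ to $d(u,p)$. The total coefficient of $d(u,p)$ is therefore at most $12\kappa/\Lambda$.

The unexposed pairs thus weigh at most $\frac{12\kappa}\Lambda\sum_u\mu_u(J_u)\le24\kappa C/k$. The rounding adds at most $25\kappa C/k$ in all. ∎

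#### 4.2.4 Analyzing the Loss of $ALG_{list}$

Each pair with intersecting windows contributes at most $2q\,d(u,v)$ to $M=\sum_vm_v$. By Lemma 4.2,
$$M\le C+2qZ\le21\kappa q\Lambda^2C/k.\tag{1}$$

**Proposition 4.5.** For every list placement $x^*$, the output of $ALG_{list}$ has expected cost at most $\mathrm{cost}(x^*)+2\kappa C/k$.

*Proof.* It suffices to exhibit one good guess, which may depend on the random choices. Let $x^0=x^*$. For $j=1,\dots,r$, set $y_{j,(u,p)}=1$ exactly when $x^{j-1}_u=p$. Obtain $x^j$ from $x^{j-1}$ by moving every vertex $v$ of group $j$ to $x_v(y)$. This is well defined because $x_v(y)$ reads only the bits $y_{j,\cdot}$. At the end, $x^r=x(y)$.

For $v$ in group $j$ and $a\in L_v$, define
$$f_v(a)=\sum_{e=(u,p)\in E_v}y_{j,e}\,\phi_{uv}(p,a).$$
A vertex placed outside $J_v$ lies on the same side of all positions of $L_v$. So moving $v$ alone in $x^{j-1}$, from $x^*_v$ to $a$, changes the cost by exactly $f_v(a)-f_v(x^*_v)$.

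Condition on the groups and on the thresholds $\xi_{i,\cdot}$ with $i<j$. This fixes $x^{j-1}$. Then $\hat f_v(a)$ is an unbiased estimator of $f_v(a)$, since options with $\alpha_v(e)=0$ contribute nothing to either. Its variance is at most
$$\sum_{e\in E_v:\ 0<\alpha_v(e)<1}\frac{d(v,e)^2}{\alpha_v(e)}\le\frac{m_v^2}t.$$
Since $x_v(y)$ minimizes $\hat f_v$,
$$\mathbb E\big[f_v(x_v(y))-f_v(x_v^*)\big]\le2\,\mathbb E\max_{a\in L_v}|\hat f_v(a)-f_v(a)|\le\frac{2qm_v}{\sqrt t}.$$

Moving the whole group at once differs from the sum of the single moves only on pairs inside the group whose windows intersect. On such a pair the difference is at most $2d(u,v)$. A pair shares a group with probability $1/r$. Summing over all groups,
$$\mathbb E\,\mathrm{cost}(x(y))\le\mathrm{cost}(x^*)+\frac{2qM}{\sqrt t}+\frac{2Z}r.$$
By (1) and Lemma 4.2, each error term is at most $\kappa C/k$. ∎

#### 4.2.5 Putting it all Together

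**Theorem 4.6.** On every instance of $\kappa$-Metric FAS, $ALG$ has expected cost at most $(1+\epsilon)OPT$.

*Proof.* By Propositions 4.4 and 4.5, an iteration yields expected cost at most $OPT+57\kappa C/k\le OPT+\frac\epsilon4C$. Apply Observation 2.3. ∎

### 4.3 Analyzing the Running Time of $ALG$

Only Step 4 of $ALG_{list}$ needs attention. For a position $c$, define its **bag** as
$$B_c=\{(g(v),e):c\in J_v,\ e\in T_v\}.$$
The bag indexes all bits read by vertices whose windows contain $c$.

**Lemma 4.7.** For every position $c$, $\ \mathbb E\,2^{|B_c|}\le(n\Lambda)^{O(\kappa^2rt)}$.

*Proof.* Let $\alpha^c(e)$ be the maximum of $\alpha_v(e)$ over all $v$ with $c\in J_v$ and $e\in E_v$, or $0$ if there is no such $v$. If $(j,e)\in B_c$ then $\xi_{j,e}<\alpha^c(e)$. The thresholds are independent, so
$$\mathbb E\,2^{|B_c|}\le\prod_e(1+\alpha^c(e))^r\le\exp\Big(r\sum_e\alpha^c(e)\Big).$$

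Among the windows containing $c$, let $J_z$ reach farthest to the right. Let $e_1,\dots,e_N$ be the options with positions in $[c,z^+]$, sorted by position. We regard each option as its vertex, and note that $N\le qn$.

If $c\in J_v$ and $e_i\in E_v$, then $e_1,\dots,e_i$ all belong to $E_v$. Hence $m_v\ge\theta+\sum_{h\le i}d(v,e_h)$, which gives $\alpha^c(e_i)\le t\cdot\mathrm{imp}_i$.

The triangle inequality through $z$ gives $W_N\le\kappa Nm_z\le\kappa qnM$. By (1), and since $\kappa\le\Lambda$, we have $W_N/\theta\le(n\Lambda)^{O(1)}$. Lemma 2.2 now yields $\sum_i\alpha^c(e_i)=O(\kappa^2t\log(n\Lambda))$. The options to the left of $c$ are handled symmetrically. ∎

**Theorem 4.8.** The expected running time of $ALG$ is $n^{2^{O((\kappa/\epsilon)\log(\kappa/\epsilon))}}$ times a fixed polynomial in the input length.

*Proof.* The positions whose bags contain $(j,e)$ form a union of windows, all of which contain the position of $e$. So they form an interval.

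A pair with disjoint windows has the same cost under every guess. Assign each other pair $\{u,v\}$ to one position $c\in J_{uv}$. Its cost under $x(y)$ depends only on the bits indexed by $B_c$.

We sweep $c=1,\dots,n$. For each setting of the bits of $B_c$, we store the least total cost of the pairs assigned to positions up to $c$. To pass to $c+1$, we minimize over the bits that leave the bag, enumerate the bits that enter it, and add the costs of the pairs assigned to $c+1$. A bit that leaves never returns, so the sweep finds the best guess. It takes $\sum_c2^{|B_c|}$ steps, up to polynomial factors.

Now apply Lemma 4.7, noting that $\kappa^2rt\log\Lambda=2^{O(k\log k)}$. The number of iterations is polynomial in the input length and $\log(1/\epsilon)$. ∎

## 5 The Rank Aggregation Objective

**Corollary 5.1.** Similarity-Weighted Rank Aggregation has a randomized PTAS.

*Proof.* Let $w(u,v)$ be $n_un_vD(u,v)$ times the fraction of input rankings that put $u$ before $v$. The cost of an order is then its average distance to the input. Apply Observation 3.2. A copy of $u$ and a copy of $v$ have total weight $D(u,v)$, so the copies form an instance of Metric FAS of polynomial size. ∎

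**Remark 5.2.** The corollary also holds when $D$ is a fixed power of a metric, such as squared Euclidean distance, since $\kappa$ is then constant. The special cases mentioned in the introduction follow directly from Theorem 4.6. For rankings with ties, $d(u,v)$ is the fraction of voters who do not tie $u$ and $v$. For multipartite tournaments, $d(u,v)$ indicates whether $u$ and $v$ lie in different parts.

## 6 The Lower Bound

Let $IS(G)$ denote the independence number of a graph $G$. We use two standard facts, which follow from the linear-size reductions of [20]. There are constants $\Delta$ and $\gamma>0$ such that, on $N$-vertex graphs of maximum degree $\Delta$, estimating $IS(G)$ within $\gamma N$:

- is NP-hard, by the PCP theorem;
- is impossible in randomized time $2^{\gamma N}$, assuming randomized Gap-ETH [8, 17].

### 6.1 Defining the Instances

Let $G$ be such a graph on $[N]$ with $m$ edges. We create **items**, each with an interval $[a^-,a^+]$, and a set $H$ of arcs between items.

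- For each vertex $v$, create an item $v$ with interval $[4v,4v+1]$ and an item $v'$ with interval $[4v+1,4v+2]$. Add the arc $(v,v')$.
- For each edge $e=\{u,v\}$ with $u<v$, create items $e_0,e_1,e_2$ with intervals $[4u-1,4u]$, $[4u+1,4u+2]$ and $[4u+2,4v]$. Add the arcs $(e_0,u)$, $(u,e_1)$, $(e_1,e_2)$ and $(e_2,v)$.

Every arc $(a,b)\in H$ has $a^+=b^-$. Each integer is the left end of at most $\Delta+1$ intervals.

Fix an integer $c\ge1$, and let $\lambda(p)=\lceil p/c\rceil$ and $L=\lambda(4N+2)$. Give item $a$ a multiplicity and a radius,
$$n_a=2^{L-\lambda(a^+)},\qquad\rho_a=2^{\lambda(a^-)+\lambda(a^+)-2L}.$$
For $a\ne b$ let $D(a,b)=\rho_a+\rho_b$. This is a metric, and
$$T_{ab}:=n_an_bD(a,b)=2^{\lambda(a^-)-\lambda(b^+)}+2^{\lambda(b^-)-\lambda(a^+)}.$$
In particular, $T_{ab}\ge1$ whenever $a^+\le b^-$. We split $T_{ab}$ between the two directions as follows.

- If $a^+<b^-$, then $w(a,b)=T_{ab}$ and $w(b,a)=0$.
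- If $(a,b)\in H$, then $w(a,b)=(T_{ab}-1)/2$ and $w(b,a)=(T_{ab}+1)/2$.
- Every other pair has intersecting intervals, and is split equally.

By Observation 3.2, taking $n_a$ copies of each item gives an instance of Metric FAS with the same optimum. It has $O(N)\cdot2^L$ vertices.

### 6.2 Analyzing the Instances

Let $B=\sum_{\{a,b\}}\min\{w(a,b),w(b,a)\}$. The next lemma is proved in Appendix C.

**Lemma 6.1.** $OPT=B+N+2m-IS(G)$. Moreover, $OPT\le AcN$ for a constant $A$ that depends only on $\Delta$.

**Theorem 6.2.**

1. Assuming randomized Gap-ETH, no algorithm $(1+\epsilon)$-approximates Metric FAS in time $f(\epsilon)\,n^{o(1/\epsilon)}$ times a fixed polynomial in the input length, for any function $f$.
2. FAS is APX-hard on instances with $w(u,v)+w(v,u)=n_un_vD(u,v)$, where $D$ is a metric and the integers $n_v$ are written in binary.

*Proof.* By Lemma 6.1, a $(1+\epsilon)$-approximation with $\epsilon=\gamma/(Ac)$ determines $IS(G)$ within $\gamma N$.

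For the first claim, fix $c$ and let $N$ be large. The instance of copies has size $2^{O(N/c)}$, where the hidden constant does not depend on $c$. An exponent $o(1/\epsilon)=o(c)$ would therefore give running time below $2^{\gamma N}$ for a sufficiently large constant $c$.

For the second claim, take $c=1$ and use the items themselves. Their weights and multiplicities have $O(N)$ bits, so the reduction runs in polynomial time. ∎

## References

[1] N. Ailon. Aggregation of partial rankings, p-ratings and top-m lists. *Algorithmica*, 2010.

[2] N. Ailon, M. Charikar, A. Newman. Aggregating inconsistent information: ranking and clustering. *J. ACM*, 2008.

[3] Y. Azar, D. Vainstein. Multi layer peeling for linear arrangement and hierarchical clustering. arXiv:2305.01367, 2023.

[4] B. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.

[5] A. Carmel, D. Das, T.-L. Nguyen. A scalable and unified framework to weighted rank aggregation. arXiv:2605.09653, 2026.

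[6] M. Cohen, C. Musco, J. Pachocki. Online row sampling. *APPROX*, 2016.

[7] P. Diaconis, R. Graham. Spearman's footrule as a measure of disarray. *J. Royal Statistical Society B*, 1977.

[8] I. Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

[9] G. Even, J. Naor, B. Schieber, M. Sudan. Approximating minimum feedback sets and multicuts in directed graphs. *Algorithmica*, 1998.

[10] W. Fernandez de la Vega, M. Karpinski, C. Kenyon. Approximation schemes for metric bisection and partitioning. *SODA*, 2004.

[11] W. Fernandez de la Vega, C. Kenyon. A randomized approximation scheme for metric MAX-CUT. *JCSS*, 2001.

[12] O. Goldreich, S. Goldwasser, D. Ron. Property testing and its connection to learning and approximation. *J. ACM*, 1998.

[13] M. Karpinski, W. Schudy. Faster algorithms for feedback arc set tournament, Kemeny rank aggregation and betweenness tournament. *ISAAC*, 2010.

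[14] C. Kenyon-Mathieu, W. Schudy. How to rank with few errors. *STOC*, 2007.

[15] R. Kumar, S. Vassilvitskii. Generalized distances between rankings. *WWW*, 2010.

[16] M. Langberg, L. Schulman. Universal ε-approximators for integrals. *SODA*, 2010.

[17] P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. *ICALP*, 2017.

[18] C. Mathieu, S. Mauras. How to aggregate top-lists: approximation algorithms via scores and average ranks. *SODA*, 2020.

[19] OpenAI. Constant-factor hardness of directed feedback vertex set. Preprint, github.com/openai/math, 2026.

[20] C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *JCSS*, 1991.

[21] D. Peters. Kemeny rank aggregation is NP-hard for three voters. arXiv:2607.25540, 2026.

[22] A. van Zuylen. Linear programming based approximation algorithms for feedback set problems in bipartite tournaments. *Theoretical Computer Science*, 2011.

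## A Deferred Proofs of Section 2

**Proof of Lemma 2.2.** Fix $i$ and $v$, and let $S=\sum_{h\le i}d(v,e_h)$. The triangle inequality through $v$ gives $W_i\le\kappa iS$, and hence
$$\theta+W_i\le\kappa i(\theta+S).$$
Summing $d(v,e_i)\le\kappa(d(v,e_h)+d(e_h,e_i))$ over $h\le i$ gives
$$i\,d(v,e_i)\le\kappa(S+W_i-W_{i-1}).$$
Together these imply
$$\mathrm{imp}_i\le\frac\kappa i+\kappa^2\,\frac{W_i-W_{i-1}}{\theta+W_i}.$$

Consider the layer peeled from a core of size $a$. It is a suffix of the core and contains $a$. Each of its indices satisfies
$$\mathrm{imp}_i\le\frac{2\kappa}a+2\kappa^2\,\frac{W_i-W_{i-1}}{\theta+W_a}.$$
So the layer has total importance at most $2\kappa+2\kappa^2\le4\kappa^2$.

If a nonempty core of size $a'$ remains, then $a'\le a/2$ or $\theta+W_{a'}\le(\theta+W_a)/2$. Neither quantity ever increases. The first event thus occurs at most $\log_2N$ times, and the second at most $\log_2(1+W_N/\theta)$ times. Counting the last layer as well gives the bound. ∎

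## B Deferred Proofs of Section 4

**Proof of Lemma 4.1.** Call a pair *inverted* if $\pi$ and $\sigma$ order it differently, and let $K$ be the sum of $d$ over inverted pairs. On an inverted pair the two orders together pay exactly $d$. Hence $K\le C+OPT\le2C$.

We show that the vertices with $\sigma(v)>v$ contribute at most $3\kappa K$ to $\sum_v\mu_v(I_v)$. Reversing both orders gives the same bound for those with $\sigma(v)<v$, and the lemma follows.

The contribution in question is the sum of $d(v,u)$ over pairs with $v<u\le\sigma(v)$. The inverted pairs among these weigh at most $K$. The others satisfy $v<u\le\sigma(v)<\sigma(u)$, and we call them *parallel*. For a parallel pair $(v,u)$, define
$$X_{vu}=\{z>u:\sigma(z)<\sigma(v)\},\qquad Y_{vu}=\{z\le u:\sigma(z)>\sigma(v)\}.$$
Every $z\in X_{vu}$ is inverted with both $v$ and $u$. Exactly $\sigma(v)$ vertices have $\sigma(z)\le\sigma(v)$, and $u-|Y_{vu}|$ of them have $z\le u$. Therefore
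$$|X_{vu}|=\sigma(v)-u+|Y_{vu}|.$$
This is positive, because $u\in Y_{vu}$. We make two counting claims.

- *At most $|X_{vu}|$ parallel pairs have first vertex $v$.* If $(v,u')$ is parallel, then either $u<u'\le\sigma(v)$ or $u'\in Y_{vu}$.
- *At most $|X_{vu}|$ parallel pairs have second vertex $u$.* If $(v',u)$ is parallel, then either $u\le\sigma(v')\le\sigma(v)$ or $v'\in Y_{vu}\setminus\{u\}$.

Now sum the following inequality over all parallel pairs:
$$d(v,u)\le\frac\kappa{|X_{vu}|}\sum_{z\in X_{vu}}\big(d(v,z)+d(u,z)\big).$$
Consider an inverted pair $(a,z)$ with $a<z$. By the two claims, it receives a total coefficient of at most $\kappa$ from parallel pairs with first vertex $a$, and at most $\kappa$ from those with second vertex $a$. So the parallel pairs weigh at most $2\kappa K$. ∎

**Proof of Lemma 4.2.** Let $S_j=\sum_v\beta^j_v$. Exchanging the order of summation gives
$$\sum_vh^j_v=2C+\sum_u\mu_u(N^j_u)\le2(C+S_j).$$
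Hence $C+S_{j+1}\le3k(C+S_j)$, and so $C+S_k\le(3k)^kC=\Lambda C/k$. Since $J_v\subseteq N^k_v$, the first two bounds follow.

To bound $Z$, consider pairs $u<v$ with intersecting windows. Those with $u\in J_v$ or $v\in J_u$ weigh at most $\sum_v\mu_v(J_v)$ in total. Every other such pair has $u<v^-\le u^+<v$. For it we use the midpoint $p=\lfloor(v^-+u^+)/2\rfloor\in J_{uv}$ and the inequality
$$d(u,v)\le\kappa\big(d(u,p)+d(v,p)\big).$$

Given $u$ and $p>u$, there are at most two possible values of $v^-$. Each position is the left end of at most $\Lambda+1\le2\Lambda$ windows. So the term $d(u,p)$ is used at most $4\Lambda$ times. Symmetrically, given $v$ and $p<v$, the term $d(v,p)$ is used at most $4\Lambda$ times. Therefore
$$Z\le(1+4\kappa\Lambda)\sum_v\mu_v(J_v)\le10\kappa\Lambda^2C/k.\qquad∎$$

## C Deferred Proofs of Section 6

**Proof of Lemma 6.1.** Let $h$ be the maximum, over sets $S$ of items, of the number of arcs of $H$ that leave $S$.

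*First, $h=2m+IS(G)$.* Fix $P=S\cap[N]$ and choose the other items optimally. The arcs $(v,v')$ contribute $|P|$. For an edge $e=\{u,v\}$ with $u<v$, the arc $(e_0,u)$ contributes $1$ exactly when $u\notin P$. The path $u,e_1,e_2,v$ contributes $2$ if $u\in P$ and $v\notin P$, and $1$ otherwise. So $e$ contributes $1$ if both of its ends are in $P$, and $2$ otherwise. Finally, the maximum of $|P|$ minus the number of edges inside $P$ is $IS(G)$.

*Second, $OPT=B+|H|-h$.* Beyond $B$, an order pays $1$ for each arc $(a,b)\in H$ with $a$ before $b$. It also pays $T_{ab}\ge1$ for each pair with $a^+<b^-$ in which $b$ is before $a$. It pays nothing else.

For the upper bound, take an optimal $S$. Put each $a\in S$ at the point $a^+$, and every other item $a$ at $a^-$. Break ties by putting items outside $S$ first. No payment of the second kind is made, and no arc leaving $S$ is paid for.

For the lower bound, fix any order and let $H'$ be the set of arcs it does not pay for. If $(a,b),(b,z)\in H'$, then $z$ is before $a$ although $a^+=b^-<b^+=z^-$. This forces a payment of the second kind. In $H$ the two ends of a two-arc path determine its middle item, so distinct paths force distinct payments. Delete from $H'$ one arc of each such path. The remaining arcs all leave the set of their tails, so there are at most $h$ of them. Hence $H'$ contains at least $|H'|-h$ two-arc paths, and the order costs at least $B+(|H|-|H'|)+(|H'|-h)$.

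Since $|H|=N+4m$, the formula for $OPT$ follows.

*Finally, we bound $B$.* Only pairs with intersecting intervals contribute to $B$, each at most $T_{ab}/2$. At most $(\Delta+1)c$ items share a value of $\lambda(a^-)$. Summing a geometric series,
$$B\le\frac12\sum_b\ \sum_{a:\,a^-\le b^+}2^{\lambda(a^-)-\lambda(b^+)}\le(2N+3m)(\Delta+1)c.$$
As $m\le\Delta N/2$, we conclude that $OPT\le AcN$ for a constant $A=A(\Delta)$. ∎
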